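\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cM}{\mathcal M}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\defi}[1]{{\bfseries\upshape #1}}

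\title{Shapes of free resolutions from two exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Berkesch, Erman, Kummini, and Sam that determines the Betti sequences over a regular local ring up to scaling. In place of pure resolutions, we use a construction that raises the codimension of a Cohen--Macaulay module by one while nearly preserving, or nearly shifting, the shape of its resolution.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(R,\fm,\Bbbk)$ be a regular local ring of dimension $n$. The ranks $b_i(M)=\dim_\Bbbk\Tor_i^R(M,\Bbbk)$ of the terms in the minimal free resolution of a finitely generated $R$-module $M$ form its \defi{Betti sequence}
\[
b(M):=(b_0(M),\dots,b_n(M))\in\VV:=\QQ^{n+1}.
\]
We say that this sequence has \defi{shape} $\mathbf v$ if it is a positive multiple of $\mathbf v$. Prompted by the work of Boij and S\"oderberg on graded modules~\cite{BS}, Berkesch, Erman, Kummini, and Sam found all of the shapes that occur. The purpose of this article is to reprove their result using only textbook commutative algebra. Write $\epsilon_0,\dots,\epsilon_n$ for the standard basis of $\VV$.

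\begin{theorem}[{\cite[Theorem~1.1]{BEKS}}]\label{thm:main}
For a regular local ring $R$ of dimension $n$, an integer $0\le d\le n$, and a nonzero vector $\mathbf v\in\VV$, the following two conditions are equivalent.
\begin{enumerate}
\item\label{main:mod} Some finitely generated $R$-module $M$ of depth $d$ satisfies $b(M)=\lambda\mathbf v$ with $\lambda\in\QQ_{>0}$.
\item\label{main:sum} There are rational numbers $a_{-1}\ge0$ and $a_0,\dots,a_{n-d-1}>0$ with
\[
\mathbf v=a_{-1}\epsilon_0+\sum_{i=0}^{n-d-1}a_i(\epsilon_i+\epsilon_{i+1}).
\]
\end{enumerate}
When \eqref{main:sum} holds with $a_{-1}=0$, one may take $M$ to be Cohen--Macaulay.
\end{theorem}

We omit the zero vector only because it comes from the zero module, whose depth is a matter of convention.

The difficulty lies in constructing, for $0\le j<c\le n$, Cohen--Macaulay modules of codimension $c$ for which $b_j$ and $b_{j+1}$ dwarf all other Betti numbers. In~\cite{BEKS}, these come from the pure resolutions of Eisenbud and Schreyer~\cite[\S5]{ES}, which are obtained by pushing forward Koszul complexes along products of projective spaces. The resolutions are defined over $\mathbb Z$~\cite{tensor} and moved to $R$ by the theory of generic perfection~\cite[\S3]{BV}. Their shapes are then read off from the Herzog--K\"uhl equations~\cite{HK}. The account in~\cite[\S4]{BEK} follows the same route, and pure resolutions are again the source of such modules in~\cite[\S2]{Lyle}. We know of no earlier proof of Theorem~\ref{thm:main} that avoids them.

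Here the modules are built directly over $R$, one codimension at a time, by an argument that does not depend on the characteristic. Suppose that $M=C/uC$ for an injective endomorphism $u$ of a module $C$. Then $C/u^NC$ is an iterated extension of $N$ copies of $M$, yet its Betti numbers are bounded independently of $N$. The module
\[
C/uC\oplus C/u^2C\oplus\dots\oplus C/u^NC
\]
has two nilpotent endomorphisms $\theta^+$ and $\theta^-$, which move each summand to its right and left neighbor, respectively. If $x\in\fm$ is a nonzerodivisor on $M$, then the maps $x+\theta^\pm$ are again injective endomorphisms, so the process can be repeated. Up to a bounded error, the Betti sequences of their cokernels are $N\,b(M)$ and its shift by one step.

We carry this out in \S\ref{sec:passage} and deduce Theorem~\ref{thm:main} in \S\ref{sec:cone}. The proof that \eqref{main:mod} implies \eqref{main:sum}, and the plan of approximating the vectors $\epsilon_j+\epsilon_{j+1}$ and then using convexity, are taken from~\cite{BEKS}. Our contribution is Proposition~\ref{prop:step}, which replaces the four results quoted above. Its prototype is the classical bidiagonal matrix that presents the ideal $\langle x,y\rangle^N$; matrices for multiplication of binary forms also underlie~\cite[\S5]{ES}. The device of adding a parameter to a nilpotent endomorphism is familiar from the theory of degenerations of modules~\cite{Yoshino}. The further results of~\cite{BEKS} on hypersurface rings are not treated here.

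\subsection*{Notation}
All modules are finitely generated over the regular local ring $R$. Cohen--Macaulay modules are nonzero, and the codimension of $M$ is $n-\dim M$. We identify a finite sequence $(v_0,v_1,\dots)$ with the polynomial $\sum_i v_it^i$, so that multiplication by $t$ is the shift, and we put
\[
\rho_i:=\epsilon_i+\epsilon_{i+1}=t^i(1+t).
\]
Inequalities and limits are taken coefficientwise.

We use the following standard facts~\cite[\S\S1.2, 1.3, 2.2]{BH}. The ring $R$ is a Cohen--Macaulay domain. A nonzero module $M$ satisfies $\depth M\le\dim M$ and the Auslander--Buchsbaum formula $\pd M=n-\depth M$. For an exact sequence $0\to X\to Y\to Z\to0$, the depth lemma gives
\[
\depth Y\ge\min\{\depth X,\depth Z\},\qquad
\depth Z\ge\min\{\depth X-1,\depth Y\}.
\]

\section{Passage from one codimension to the next}
\label{sec:passage}

It is convenient to attach a Betti sequence to a homomorphism $f\colon X\to Y$, namely that of its mapping cone. Explicitly, let $f_i\colon\Tor_i^R(X,\Bbbk)\to\Tor_i^R(Y,\Bbbk)$ be the induced map, and define
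\[
b(f):=\sum_{i\ge0}\bigl(\dim_\Bbbk\coker f_i+t\dim_\Bbbk\ker f_i\bigr)\,t^i.
\]

\begin{lemma}\label{lem:maps}
Let $f\colon X\to Y$ and $g$ be homomorphisms of $R$-modules.
\begin{enumerate}
\item\label{maps:exact} If $f$ is injective, then $b(f)=b(\coker f)$. If $f$ is surjective, then $b(f)=t\,b(\ker f)$.
\item\label{maps:sum} We have $b(f\oplus g)=b(f)+b(g)$ and $0\le b(f)\le b(Y)+t\,b(X)$.
\item\label{maps:perturb} If $X=Y$ and $x\in\fm$, then $b(x+f)=b(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\eqref{maps:exact} is a dimension count in the long exact sequence of $\Tor$, and \eqref{maps:sum} is immediate from the definition. Part~\eqref{maps:perturb} holds because $x$ acts as zero on $\Tor_i^R(X,\Bbbk)$.
\end{proof}

\begin{definition}
For $1\le c\le n$, let $\cM_c$ be the class of Cohen--Macaulay modules of codimension $c$ that have the form $C/uC$ for some module $C$ and some injective endomorphism $u$ of $C$.
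\end{definition}

\begin{proposition}\label{prop:step}
Let $1\le c<n$ and $M\in\cM_c$. There are modules $M_N^+,M_N^-\in\cM_{c+1}$, for $N\ge1$, such that
\[
\lim_{N\to\infty}\tfrac1N\,b(M_N^+)=b(M)
\qquad\text{and}\qquad
\lim_{N\to\infty}\tfrac1N\,b(M_N^-)=t\,b(M).
\]
\end{proposition}

\begin{proof}
Write $M=C/uC$ with $u$ injective, and set $L_m:=C/u^mC$ for $m\ge0$, so that $L_0=0$. Since $u$ is injective, for each $m\ge1$ there are exact sequences
\begin{equation}\label{eq:two}
0\to L_{m-1}\xrightarrow{\ \iota_m\ }L_m\to M\to0,
\qquad
0\to M\xrightarrow{u^{m-1}}L_m\xrightarrow{\ \pi_m\ }L_{m-1}\to0,
\end{equation}
where $\iota_m$ is induced by $u$ and $\pi_m$ is the quotient map. As $\depth M=n-c>0$, we may choose a nonzerodivisor $x\in\fm$ on $M$. By \eqref{eq:two} and induction on $m\ge1$, the module $L_m$ is Cohen--Macaulay of dimension $n-c$, and $x$ is a nonzerodivisor on it. The same is therefore true of
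\[
D:=L_1\oplus\dots\oplus L_N.
\]
Define endomorphisms of $D$ by
\begin{align*}
\theta^+(z_1,\dots,z_N)&:=(0,\iota_2z_1,\dots,\iota_Nz_{N-1}),\\
\theta^-(z_1,\dots,z_N)&:=(\pi_2z_2,\dots,\pi_Nz_N,0),
\end{align*}
and set $M_N^\pm:=\coker(x+\theta^\pm\colon D\to D)$.

We first check that $M_N^\pm\in\cM_{c+1}$. On the kernel and on the cokernel of $x+\theta^\pm$, the element $x$ acts as $-\theta^\pm$. Since $(\theta^\pm)^N=0$, both are annihilated by $x^N$. As $x$ is a nonzerodivisor on $D$, it follows that $x+\theta^\pm$ is injective and that
\[
\dim M_N^\pm\le\dim D/x^ND=n-c-1.
\]
The modules $M_N^+$ and $M_N^-$ surject onto $L_1/xL_1$ and $L_N/xL_N$, respectively, so they are nonzero by Nakayama's lemma. The depth lemma, applied to $0\to D\to D\to M_N^\pm\to0$, gives $\depth M_N^\pm\ge n-c-1$. Thus $M_N^\pm\in\cM_{c+1}$.

We now compute the Betti sequences. Lemma~\ref{lem:maps}\eqref{maps:exact} and \eqref{maps:perturb} give
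\[
b(M_N^\pm)=b(x+\theta^\pm)=b(\theta^\pm).
\]
After reordering the summands of its source and target separately, $\theta^+$ is the direct sum of the maps $\iota_1,\dots,\iota_N$ and $L_N\to0$. Likewise, $\theta^-$ is the direct sum of $\pi_1,\dots,\pi_N$ and $0\to L_N$. By \eqref{eq:two} and Lemma~\ref{lem:maps}\eqref{maps:exact}, we have $b(\iota_m)=b(M)$ and $b(\pi_m)=t\,b(M)$. Hence
\begin{equation}\label{eq:betti}
b(M_N^+)=N\,b(M)+t\,b(L_N),
\qquad
b(M_N^-)=Nt\,b(M)+b(L_N).
\end{equation}
Finally, $L_N$ is the cokernel of the injective map $u^N\colon C\to C$, so Lemma~\ref{lem:maps}\eqref{maps:exact} and \eqref{maps:sum} give
\[
0\le b(L_N)\le(1+t)\,b(C).
\]
This bound does not depend on $N$, and dividing \eqref{eq:betti} by $N$ yields the two limits.
\end{proof}

\section{The cone of Betti sequences in each codimension}
\label{sec:cone}

Let $M$ be a nonzero module of projective dimension $p$, and let $r_i$ be the rank of the $i$th syzygy module in its minimal free resolution, with $r_0=\rank M$. Then $b_i(M)=r_i+r_{i+1}$, and $r_i=0$ for $i>p$. For $1\le i\le p$, the $i$th syzygy module is a nonzero submodule of a free module over a domain, so it has positive rank. Therefore
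\begin{equation}\label{eq:ranks}
b(M)=(\rank M)\,\epsilon_0+\sum_{i=0}^{p-1}r_{i+1}\rho_i,
\qquad r_1,\dots,r_p>0.
\end{equation}

For $1\le c\le n$, set
\[
\B_c:=\{\lambda\,b(M)\mid \lambda\in\QQ_{>0},\ M\in\cM_c\},
\]
and let $\overline{\B_c}$ be its closure in $\VV$. The class $\cM_c$ is closed under direct sums, so clearing denominators shows that $\B_c$ is closed under positive rational combinations.

\begin{proposition}\label{prop:cone}
For $1\le c\le n$, we have $\B_c=\QQ_{>0}\,\rho_0+\dots+\QQ_{>0}\,\rho_{c-1}$.
\end{proposition}

\begin{proof}
A module in $\cM_c$ has rank $0$ and projective dimension $c$, so \eqref{eq:ranks} gives the inclusion $\subseteq$.

For the other inclusion, we first show by induction on $c$ that $\rho_0,\dots,\rho_{c-1}\in\overline{\B_c}$. For any nonzero $y\in\fm$, the module $R/yR$ lies in $\cM_1$ and has Betti sequence $\rho_0$. For $c<n$, Proposition~\ref{prop:step} shows that $\overline{\B_{c+1}}$ contains $\B_c$ and $t\,\B_c$. It therefore contains $\overline{\B_c}$ and $t\,\overline{\B_c}$. Since $t\rho_j=\rho_{j+1}$, this completes the induction.

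Now fix $a=(a_0,\dots,a_{c-1})\in\QQ_{>0}^c$. For $0\le j<c$, choose
\[
\mathbf w_j=\sum_{i=0}^{c-1}A_{ij}\rho_i\in\B_c
\]
close to $\rho_j$. The rational matrix $A=(A_{ij})$ can be made as close to the identity as we wish, so we may assume that it is invertible and that $q:=A^{-1}a$ has positive entries. Then $\sum_ia_i\rho_i=\sum_jq_j\mathbf w_j$ lies in $\B_c$.
\end{proof}

\begin{example}\label{ex:three}
Let $n=3$ and $\fm=\langle x,y,z\rangle$. Apply the construction of Proposition~\ref{prop:step} to $C=R$ and $u=y$, with the nonzerodivisor $x$. By \eqref{eq:betti}, the modules $M_N^+$ and $M_N^-\cong R/\langle x,y\rangle^N$ have Betti sequences $(N,N+1,1,0)$ and $(1,N+1,N,0)$.

Repeat the construction with the same $N$ and the nonzerodivisor $z$. This time $C=\bigoplus_{m=1}^NR/y^mR$ and $u=x+\theta^\pm$. Since $u^N$ acts as zero on $\Tor^R(C,\Bbbk)$, we have $b(L_N)=(1+t)\,b(C)=N(1+t)^2$. The sign choices $(+,+)$, $(-,+)$, and $(-,-)$ thus give finite length modules with Betti sequences
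\[
N\cdot(N,N+2,3,1),\qquad N\cdot(1,N+2,N+2,1),\qquad N\cdot(1,3,N+2,N).
\]
After division by $N^2$, these tend to $\rho_0$, $\rho_1$, and $\rho_2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c:=n-d$. A nonzero module has depth $d$ exactly when it has projective dimension $c$, so \eqref{eq:ranks} shows that \eqref{main:mod} implies \eqref{main:sum}.

Conversely, assume \eqref{main:sum}. If $c=0$, then $\mathbf v$ is a positive multiple of $\epsilon_0$, and we take $M=R$. If $c\ge1$, then Proposition~\ref{prop:cone} provides a Cohen--Macaulay module $M_0$ of codimension $c$ and a number $\lambda\in\QQ_{>0}$ with $b(M_0)=\lambda\sum_{i=0}^{c-1}a_i\rho_i$. Replacing $M_0$ by a direct sum of copies of itself, we may assume that $\lambda a_{-1}$ is an integer. The module
\[
M:=M_0\oplus R^{\lambda a_{-1}}
\]
then has Betti sequence $\lambda\mathbf v$. Its projective dimension is $c$, so its depth is $d$. If $a_{-1}=0$, then $M=M_0$ is Cohen--Macaulay.
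\end{proof}

\begin{remark}[Comparison with the graded case]
The modules above do not give a new construction of pure resolutions. Already in Example~\ref{ex:three}, read over $\Bbbk[x,y,z]$ with its natural grading, the finite length modules have generators in $N$ different degrees. Theorem~\ref{thm:main} needs no control over degrees, and this is what makes the shorter argument possible.
\end{remark}

\end{document}
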